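\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bottom=3cm,top=2cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conc}{{}^\frown}
\newcommand{\restr}{{\restriction}}
\newcommand{\Fsigma}{\ensuremath{\mathbf{\Sigma}^0_2}}
\newcommand{\Iminus}[1]{\ensuremath{\mathrm{I}^-(#1)}}

\begin{document}

\title[A short proof of a dichotomy]{A short proof of the Szir\'aki--V\"a\"an\"anen dichotomy for the generalized Baire space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szir\'aki and V\"a\"an\"anen showed that a finitary $\Fsigma$ relation on an analytic subset of the $\kappa$-Baire space has a perfect independent set as soon as it has an independent set of size $\kappa^+$. They assumed the ideal hypothesis $\Iminus\kappa$, together with $\Diamond_\kappa$ or the inaccessibility of $\kappa$. We prove their theorem by one short recursion, which needs no splitting step and treats all analytic sets and both assumptions at once.

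By a separate argument, we show that $\Iminus\kappa$ implies $\Diamond_\kappa$ unless $\kappa$ is inaccessible. Thus the dichotomy follows from $\Iminus\kappa$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal. The \emph{$\kappa$-Baire space} is ${}^\kappa\kappa$ with the topology generated by the sets
\[
N_p=\{x\in{}^\kappa\kappa: p\subseteq x\}\qquad(p\in{}^{<\kappa}\kappa),
\]
and ${}^\kappa2$ is regarded as a subspace. A set $X\subseteq{}^\kappa\kappa$ is \emph{analytic} if $X=f[C]$ for a closed $C\subseteq{}^\kappa\kappa$ and a continuous $f:C\to{}^\kappa\kappa$. A \emph{$\Fsigma$ relation on $X$} is a union $R$ of at most $\kappa$ closed subsets of ${}^nX$, for some $1\leq n<\omega$. A set $Y\subseteq X$ is \emph{$R$-independent} if no $n$-tuple of pairwise distinct elements of $Y$ belongs to $R$.

The hypothesis $\Iminus\kappa$ reads as follows.
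\begin{quotation}\noindent
Some non-principal, normal, $\kappa^+$-complete ideal $\mathcal I$ on $\kappa^+$ admits a family $K\subseteq\mathcal I^+=\mathcal P(\kappa^+)-\mathcal I$ such that each set in $\mathcal I^+$ has a subset in $K$, and each $\subseteq$-descending sequence in $K$ of length $<\kappa$ has a lower bound in $K$.
\end{quotation}
Normality will play no role. It is known that $\Iminus\kappa$ implies $\kappa^{<\kappa}=\kappa$, and hence that $\kappa$ is regular; the argument is recalled in Lemma~\ref{arithmetic}.

A \emph{perfect} set is the set of $\kappa$-branches of a nonempty $<\kappa$-closed subtree of ${}^{<\kappa}\kappa$ in which every node extends to a splitting node. We obtain such sets from the following standard fact, which is also used in \cite{SV}. It is the only result that our proofs quote.

\begin{fact}[{\cite[Proposition~2]{Friedman}, \cite[Lemma~2.9]{LMS}}]\label{perfect}
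If $\kappa^{<\kappa}=\kappa$, then the range of any continuous injection ${}^\kappa2\to{}^\kappa\kappa$ has a perfect subset.
\end{fact}

In Section~\ref{main section} we give a new proof of the main theorem of Szir\'aki and V\"a\"an\"anen \cite[Theorem~2.4]{SV}, which lifts a result of Kubi\'s \cite{Kubis} and Shelah \cite{ShelahSquares} to uncountable cardinals.
\\[5pt]
{\bf Theorem~\ref{main}.} {\it Suppose that $\Iminus\kappa$ holds, and that $\Diamond_\kappa$ holds or $\kappa$ is inaccessible. Let $R$ be a $\Fsigma$ relation on an analytic set $X\subseteq{}^\kappa\kappa$. If some $R$-independent set has more than $\kappa$ elements, then some $R$-independent set is perfect.}
\\[5pt]
\indent
The proof in \cite{SV} builds a tree of $\mathcal I$-positive sets. It relies on a splitting lemma, an $n$-fold pigeonhole argument which moves a product of positive sets off a closed relation, and a transfinite iteration of that argument. The two assumptions on $\kappa$ lead to two versions of the construction, and two further reductions pass from ${}^\kappa\kappa$ to closed sets and then to analytic sets.

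We keep the tree of positive sets and remove these steps. On each level we attend to fewer than $\kappa$ nodes. We choose one condensation point for each of them and cut all these points off at one sufficiently large ordinal. This meets all the requirements of the level simultaneously. Injectivity is just one more such requirement, so nodes never have to be split, and successor and limit levels are treated alike.

Several ingredients come from earlier work. The use of the ideal to build perfect sets goes back to V\"a\"an\"anen \cite{Vaananen}, and Lemma~\ref{condensation} is the classical argument for condensation points. Lemma~\ref{guess} is a form of the principle $\Diamond^i_\kappa$, which Schlicht and Szir\'aki \cite{SS} use as a common weakening of $\Diamond_\kappa$ and inaccessibility. Casarosa and Schlicht \cite{CS} derive Mycielski's theorem for ${}^\kappa2$ from $\Diamond^i_\kappa$, extending work of Friedman, Miller, Motto Ros and T\"ornquist. Their construction splits nodes and treats the guessed tuples one after another. To deduce Theorem~\ref{main} from it, one would need a second construction, producing a perfect set on which the relation is meager. Finally, Szir\'aki's thesis \cite{Thesis} returns to the dichotomy. As we recall it, the thesis works through V\"a\"an\"anen's game and dense-in-itself independent sets, weakens $\Iminus\kappa$, and retains the assumption of $\Diamond_\kappa$ or inaccessibility. We have not compared the details, and we claim no priority for separating neighborhoods by means of points of the independent set.

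Section~\ref{diamond section} shows that the second hypothesis of Theorem~\ref{main} is redundant.
\\[5pt]
{\bf Proposition~\ref{diamond}.} {\it If $\Iminus\kappa$ holds and $\kappa$ is not inaccessible, then $\Diamond_\kappa$ holds.}
\\[5pt]
\indent
For successor cardinals $\kappa>\aleph_1$, this is observed in \cite{SV} as a consequence of Shelah's theorem \cite{ShelahDiamonds}. Our argument also covers $\aleph_1$ and the weakly inaccessible cardinals that are not strong limits. It is a Bernstein-style diagonalization, of the kind used to show that closed tree forcings add diamond sequences; see Mildenberger and Shelah \cite{MS}. In a related result, Eskew and Hayut \cite[Proposition~58]{EH} obtain $\Diamond_\kappa$ from a $\kappa^+$-complete ideal on $\kappa^+$ whose quotient is forcing equivalent to $\mathrm{Col}(\kappa,\kappa^+)$.
\\[5pt]
{\bf Notation.}
Inaccessible means strongly inaccessible. We use $\Diamond_\kappa$ in the following form: there are $d_\alpha\in{}^\alpha2$, for $\alpha<\kappa$, such that $\{\alpha<\kappa:y\restr\alpha=d_\alpha\}$ is stationary for every $y\in{}^\kappa2$. Given a set $B$ of size $\kappa^+$, to \emph{place $\mathcal I$ and $K$ on $B$} is to transfer witnesses for $\Iminus\kappa$ to $B$ along a bijection. Every subset of $B$ of size $\leq\kappa$ then belongs to $\mathcal I$.

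\section{Perfect independent sets}\label{main section}

Throughout this section we assume $\Iminus\kappa$. The first lemma selects the nodes of ${}^{<\kappa}2$ at which the construction will act, and the second supplies the points that we choose at those nodes.

\begin{lemma}\label{guess}
If $\Diamond_\kappa$ holds or $\kappa$ is inaccessible, then there are sets $D_\alpha\subseteq{}^\alpha2$ of size $<\kappa$, for $\alpha<\kappa$, such that every finite $F\subseteq{}^\kappa2$ satisfies $\{x\restr\alpha:x\in F\}\subseteq D_\alpha$ for unboundedly many $\alpha<\kappa$.
\end{lemma}

\begin{proof}
For inaccessible $\kappa$, take $D_\alpha={}^\alpha2$. Otherwise, let $(d_\alpha:\alpha<\kappa)$ witness $\Diamond_\kappa$. For $\alpha$ in the club $\{\alpha<\kappa:\omega\cdot\alpha=\alpha\}$, let $D_\alpha$ consist of the sequences $(d_\alpha(\omega\cdot\beta+i):\beta<\alpha)$ for $i<\omega$. Let the other $D_\alpha$ be empty. Given $F=\{x_i:i<m\}$, take $y\in{}^\kappa2$ with $y(\omega\cdot\beta+i)=x_i(\beta)$ for all $i<m$ and $\beta<\kappa$. Any $\alpha$ in the club with $y\restr\alpha=d_\alpha$ is as required.
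\end{proof}

Suppose that $\mathcal I$ and $K$ are placed on a set $B\subseteq{}^\kappa\kappa$. Call $b\in A\subseteq B$ a \emph{condensation point} of $A$ if $A\cap N_{b\restr\delta}\in\mathcal I^+$ for all $\delta<\kappa$.

\begin{lemma}\label{condensation}
Every $A\in\mathcal I^+$ has $\kappa^+$ condensation points.
\end{lemma}

\begin{proof}
The other points of $A$ are covered by those sets $A\cap N_p$ which belong to $\mathcal I$. There are at most $\kappa^{<\kappa}=\kappa$ such sets, so their union is in $\mathcal I$. Hence the condensation points form a set in $\mathcal I^+$.
\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{main}
Suppose that $\Iminus\kappa$ holds, and that $\Diamond_\kappa$ holds or $\kappa$ is inaccessible. Let $R$ be a $\Fsigma$ relation on an analytic set $X\subseteq{}^\kappa\kappa$. If some $R$-independent set has more than $\kappa$ elements, then some $R$-independent set is perfect.
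\end{theorem}

\begin{proof}
Write $R=\bigcup_{\gamma<\kappa}R_\gamma$ with each $R_\gamma$ closed in ${}^nX$, and $X=f[C]$ with $C$ closed and $f$ continuous. Put $U(p)=f[C\cap N_p]$. By choosing preimages, we get a set $B\subseteq C$ of size $\kappa^+$ such that $f\restr B$ is injective and $f[B]$ is $R$-independent. Place $\mathcal I$ and $K$ on $B$, and take the sets $D_\alpha$ from Lemma~\ref{guess}.

By recursion on $\alpha<\kappa$, we choose $A_\xi\in K$ for all $\xi\in{}^\alpha2$, with $A_\xi\subseteq A_\eta$ whenever $\eta\subseteq\xi$. For $\xi\in D_\alpha$, we also choose $p_\xi\in{}^{<\kappa}\kappa$ of length $\geq\alpha$ with $A_\xi\subseteq N_{p_\xi}$. We require that
\begin{enumerate}[1.]
\item $U(p_\xi)\cap U(p_\eta)=\emptyset$ for all distinct $\xi,\eta\in D_\alpha$;
\item $\big(U(p_{\xi_0})\times\dots\times U(p_{\xi_{n-1}})\big)\cap R_\gamma=\emptyset$ for all pairwise distinct $\xi_0,\dots,\xi_{n-1}\in D_\alpha$ and all $\gamma<\alpha$.
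\end{enumerate}

At stage $\alpha$, let $A'_\xi\in K$ be a lower bound of $(A_{\xi\restr\beta}:\beta<\alpha)$, for each $\xi\in{}^\alpha2$. If $\xi\notin D_\alpha$, put $A_\xi=A'_\xi$. For $\xi\in D_\alpha$, use Lemma~\ref{condensation} to pick a condensation point $b_\xi$ of $A'_\xi$, with different points for different $\xi$. The points $f(b_\xi)$ are distinct members of an $R$-independent set. Since $f$ is continuous and the $R_\gamma$ are closed, each single instance of 1 or 2 holds with $p_\xi=b_\xi\restr\delta$ for all sufficiently large $\delta<\kappa$. There are fewer than $\kappa$ instances and $\kappa$ is regular, so one $\delta\geq\alpha$ works for all of them. Define the $p_\xi$ using this $\delta$. Then $A'_\xi\cap N_{p_\xi}\in\mathcal I^+$, and we let $A_\xi\in K$ be a subset of it. This completes the recursion.

For $x\in{}^\kappa2$, the set $S_x=\{\alpha<\kappa:x\restr\alpha\in D_\alpha\}$ is unbounded. The sequences $p_{x\restr\alpha}$ for $\alpha\in S_x$ are pairwise comparable, because the sets $A_{x\restr\alpha}\subseteq N_{p_{x\restr\alpha}}$ are nonempty and descending. Thus
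\[
e(x)=\bigcup_{\alpha\in S_x}p_{x\restr\alpha}
\]
belongs to ${}^\kappa\kappa$. Each of these $N_{p_{x\restr\alpha}}$ meets the closed set $C$, so $e(x)\in C$. If $\alpha\in S_x$ and $y\restr\alpha=x\restr\alpha$, then $e(y)$ also extends $p_{x\restr\alpha}$, so $e$ is continuous. Hence $t=f\circ e:{}^\kappa2\to X$ is continuous, and $t(x)\in U(p_{x\restr\alpha})$ for all $\alpha\in S_x$.

Given a finite $F\subseteq{}^\kappa2$ and $\gamma<\kappa$, there is $\alpha>\gamma$ such that the restrictions $x\restr\alpha$, for $x\in F$, are pairwise distinct elements of $D_\alpha$. For $|F|=2$, condition~1 now shows that $t$ is injective. For $|F|=n$, condition~2 shows that $t$ sends no tuple of distinct points into $R_\gamma$. So the range of $t$ is $R$-independent, and it has a perfect subset by Fact~\ref{perfect}.
\end{proof}

\begin{remark}
The proof is unchanged if the arity of $R_\gamma$ depends on $\gamma$. It therefore applies to sets which are independent for $\kappa$ many finitary $\Fsigma$ relations simultaneously.
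\end{remark}

\section{Diamond from the ideal hypothesis}\label{diamond section}

The purpose of this section is to remove the second hypothesis of Theorem~\ref{main}. Suppose that $\mathcal I$ and $K$ are placed on a set $B$. By $\kappa^+$-completeness and the density of $K$, we have:
\begin{itemize}
\item[$(\ast)$] a function on $A\in\mathcal I^+$ with at most $\kappa$ values is constant on some subset of $A$ which belongs to $K$.
\end{itemize}
We first recall the known effect of this on cardinal arithmetic (see the introduction of \cite{SV}).

\begin{lemma}\label{arithmetic}
$\Iminus\kappa$ implies $\kappa^{<\kappa}=\kappa$.
\end{lemma}

\begin{proof}
Otherwise, place $\mathcal I$ and $K$ on a set $B\subseteq{}^\mu\kappa$ of size $\kappa^+$, for some $\mu<\kappa$. By $(\ast)$ and the closure of $K$, there is a descending sequence $(A_\nu:\nu<\mu)$ in $K$ such that $b\mapsto b(\nu)$ is constant on $A_\nu$. A lower bound of this sequence has at most one element, so it cannot belong to $K$. This is a contradiction.
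\end{proof}

\begin{proposition}\label{diamond}
If $\Iminus\kappa$ holds and $\kappa$ is not inaccessible, then $\Diamond_\kappa$ holds.
\end{proposition}

\begin{proof}
Let $\mu$ be the least cardinal with $2^\mu\geq\kappa$. Since $\kappa^{<\kappa}=\kappa$ and $\kappa$ is not inaccessible, we have $\omega\leq\mu<\kappa$ and $2^\mu=\kappa$. By regularity, $|{}^{<\mu}2|<\kappa$.

Call $\sigma=((u_s,v_s):s\in{}^{<\mu}2)$ a \emph{scheme} if the maps $s\mapsto u_s$ and $s\mapsto v_s$ take values in ${}^{<\kappa}2$ and preserve $\subseteq$, and $u_{s\conc0}$ and $u_{s\conc1}$ are always incomparable. For $z\in{}^\mu2$, put
\[
u^\sigma_z=\bigcup_{\nu<\mu}u_{z\restr\nu},\qquad v^\sigma_z=\bigcup_{\nu<\mu}v_{z\restr\nu}.
\]
There are at most $\kappa$ schemes, and each has $\kappa$ distinct sequences $u^\sigma_z$. Listing the schemes in order type $\leq\kappa$, we can therefore choose $z(\sigma)\in{}^\mu2$ so that the sequences $u^\sigma_{z(\sigma)}$ are distinct for distinct $\sigma$. Hence there is a function $\Phi:{}^{<\kappa}2\to{}^{<\kappa}2$ such that
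\[
\Phi\big(u^\sigma_{z(\sigma)}\big)=v^\sigma_{z(\sigma)}\quad\text{for every scheme }\sigma.
\]

Place $\mathcal I$ and $K$ on a set $B\subseteq{}^\kappa2$ of size $\kappa^+$, and suppose that $\Diamond_\kappa$ fails. Then for each $b\in B$ there are $y_b\in{}^\kappa2$ and a club $E_b\subseteq\kappa$ such that
\begin{equation}\label{failure}
\Phi(b\restr\alpha)\neq y_b\restr\alpha\quad\text{for all }\alpha\in E_b.
\end{equation}
Call $(A,\alpha,u,v)$ \emph{good} if $A\in K$ and every $b\in A$ satisfies $\alpha\in E_b$, $b\restr\alpha=u$ and $y_b\restr\alpha=v$. For any $A'\in\mathcal I^+$ and $\delta<\kappa$, there is a good $(A,\alpha,u,v)$ with $A\subseteq A'$ and $\alpha\geq\delta$. To see this, apply $(\ast)$ to the map $b\mapsto(\alpha(b),b\restr\alpha(b),y_b\restr\alpha(b))$, where $\alpha(b)=\min(E_b-\delta)$.

We choose good quadruples $(A_s,\alpha_s,u_s,v_s)$ for $s\in{}^{\leq\mu}2$, so that along each branch the $A_s$ descend and the $\alpha_s$ increase. The $u_s$ and $v_s$ then increase as well. Start with any good quadruple. Given the one at $s\in{}^{<\mu}2$, take distinct condensation points $c_0,c_1$ of $A_s$, and $\delta>\alpha_s$ with $c_0\restr\delta\neq c_1\restr\delta$. For $i<2$, choose a good quadruple at $s\conc i$ with $A_{s\conc i}\subseteq A_s\cap N_{c_i\restr\delta}$ and $\alpha_{s\conc i}\geq\delta$. Then $u_{s\conc0}$ and $u_{s\conc1}$ are incomparable. If $s$ has limit length, take a lower bound in $K$ of the earlier sets, the supremum of the earlier ordinals, and the unions of the earlier sequences. The result is good because every $E_b$ is closed.

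Now $\sigma=((u_s,v_s):s\in{}^{<\mu}2)$ is a scheme. For $z=z(\sigma)$ and any $b\in A_z$, we have $\alpha_z\in E_b$ and
\[
\Phi(b\restr\alpha_z)=\Phi(u^\sigma_z)=v^\sigma_z=y_b\restr\alpha_z,
\]
which contradicts (\ref{failure}).
\end{proof}

Together, Theorem~\ref{main} and Proposition~\ref{diamond} give the following.

\begin{corollary}
Assume $\Iminus\kappa$. If a $\Fsigma$ relation on an analytic subset of ${}^\kappa\kappa$ has an independent set of size $\kappa^+$, then it has a perfect independent set.
\end{corollary}

In \cite[Remark~2.5]{SV}, this was obtained for closed binary relations by a further construction. Proposition~\ref{diamond} also shows that $\Iminus\kappa$ suffices for the applications in \cite{SV}, including the Silver dichotomy for $\Fsigma$ equivalence relations and the dichotomy for elementary embeddability \cite[Corollary~2.8 and Theorem~3.8]{SV}.

\end{document}
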